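\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[A contraction proof for the two-phase flow ODE]{A contraction proof of wellposedness for the discontinuous ODE of two-phase flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pathlines of a two-phase flow solve
\[
\dot x(t)=v(t,x(t)),\qquad x(t_0)=x_0,
\]
where $v$ jumps across a moving interface. D.~Bothe proved that this problem is uniquely solvable, forward and backward in time, if $v$ is continuous and locally Lipschitz in $x$ up to the interface in each phase, and obeys the interfacial mass balance and the no-slip condition. We give a short, self-contained proof under the same hypotheses. If $\phi$ is a level set function of the interface, adding a suitable multiple of $\frac{d}{dt}|\phi(t,x(t))|$ to the equation cancels the jump of the right-hand side. The Picard map of the resulting equation is a contraction for short times, because the Atwood number $(\rho^+-\rho^-)/(\rho^++\rho^-)$ of two positive densities has modulus less than one.
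\end{abstract}
\maketitle

\section{Introduction}
Let $J\subset\R$ be an open interval and $\Omega\subset\R^n$ an open set. The initial value problem
\begin{equation}\label{IVP}
\dot x(t)=v(t,x(t)),\qquad x(t_0)=x_0,
\end{equation}
has a unique local solution if $v:J\times\Omega\to\R^n$ is continuous and locally Lipschitz in $x$; this is the Picard--Lindel\"of theorem. When $v$ jumps across a hypersurface, both existence and uniqueness can fail. Filippov \cite{Fil} restores existence by passing to a differential inclusion. The usual criteria for forward uniqueness then ask for a one-sided Lipschitz condition, or for one of the two fields to point strictly towards the hypersurface; see \cite[\S10]{Fil} and \cite{Cortes}.

Neither criterion covers two-phase flows with phase change, where a particle may speed up as it crosses the interface and may also meet the interface tangentially. Wellposedness for such flows is due to Bothe \cite[Theorem~1]{Bo19}; see also the journal article \cite{Bo20}. He assumes the mass balance and the no-slip condition at the interface. Bothe and K\"ohne \cite{BK} have shown that uniqueness can fail if slip is allowed.

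Bothe's proof, the only one known to us, takes existence from the theory of differential inclusions. For uniqueness, the interface velocity is extended by means of ball averages to a field whose flow carries normals to normals. This flow is used to freeze the interface, and a second transformation flattens it. A Gronwall estimate, split into cases according to the phases occupied by two solutions, then compares their tangential coordinates and their density-weighted normal coordinates $\rho x_n$.

The purpose of this paper is to prove the same theorem by one application of the contraction principle, with no change of variables and no existence theory for inclusions. Near the interface $\{\phi=0\}$ we show that \eqref{IVP} is equivalent to
\begin{equation}\label{idea}
\dot x+a(t,x)\,\frac{d}{dt}|\phi(t,x)|=w(t,x),\qquad x(t_0)=x_0,
\end{equation}
where $a$ is Lipschitz, $|a|\,|\nabla\phi|<1$, and $w$ is Lipschitz in $x$ \emph{across} the interface. After one integration by parts, Picard's argument applies to \eqref{idea}. It gives existence and uniqueness in both time directions at once. Apart from the contraction principle, we use only the implicit function theorem and the calculus of absolutely continuous (a.c.) functions.

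Several ingredients have precedents. For a flat interface at rest and constant densities, the normal component of $x+a|\phi|$ is a multiple of Bothe's $\rho x_n$. His proof also evaluates the weights for two solutions at a common point, as our integration by parts does, and our treatment of the times spent on the interface adapts the first step of his proof. For stochastic equations, Leobacher and Sz\"olgyenyi \cite{LS}, in the tradition of Zvonkin \cite{Zv}, remove a jump of the drift by adding to $x$ a vector multiple of a function of the signed distance. A piecewise linear change of scale plays a similar role for skew Brownian motion \cite{HS}. In our setting $a$ is merely Lipschitz, so taking $x+a|\phi|$ as a new variable need not give a Lipschitz right-hand side. This is why we keep the implicit form \eqref{idea}.

Sections~\ref{S-model} and~\ref{S-ODE} recall the setting of \cite{Bo19}. The proof consists of Lemma~\ref{L}, Proposition~\ref{P} and Section~\ref{S-main}. Throughout, $|\cdot|$ is the Euclidean norm and $\nabla=\nabla_x$. As usual, ``Lipschitz in $x$'' means with a constant independent of $t$, and ``locally'' refers to neighborhoods in $(t,x)$.

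\section{The sharp interface model}\label{S-model}
At each time $t\in J$, the set $\Omega$ is the disjoint union of two bulk phases $\Omega^\pm(t)$ and an interface $\Sigma(t)$. We write
\[
G^\pm=\{(t,x):t\in J,\ x\in\Omega^\pm(t)\},\qquad
\M=\{(t,x):t\in J,\ x\in\Sigma(t)\}.
\]
The interface separates the phases, that is, $G^+$ and $G^-$ are open and $\M$ is their common boundary in $J\times\Omega$. Each phase has a velocity $v^\pm$ and a density $\rho^\pm>0$, both defined on $G^\pm\cup\M$.

Let $n_\Sigma$ be the unit normal of the interface and $V_\Sigma$ its speed of normal displacement. The mass balance and the no-slip condition are
\begin{align}
\rho^+(v^+\cdot n_\Sigma-V_\Sigma)&=\rho^-(v^-\cdot n_\Sigma-V_\Sigma)&&\text{on }\M,\label{mass}\\
v^+-(v^+\cdot n_\Sigma)\,n_\Sigma&=v^--(v^-\cdot n_\Sigma)\,n_\Sigma&&\text{on }\M.\label{noslip}
\end{align}
Both are unchanged if $(n_\Sigma,V_\Sigma)$ is replaced by $(-n_\Sigma,-V_\Sigma)$. No other equation of the model is needed.

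\section{Moving hypersurfaces and level set functions}
All hypersurfaces are embedded and without boundary.

\begin{defi}
We call $\{\Sigma(t)\}_{t\in J}$ a $\mathcal C^{1,2}$-family of moving hypersurfaces if every $\Sigma(t)$ is a $\mathcal C^2$-hypersurface of $\R^n$ with unit normal field $n_\Sigma(t,\cdot)$, the set $\M$ is a $\mathcal C^1$-hypersurface of $\R^{1+n}$, and $n_\Sigma\in\mathcal C^1(\M)$. Its speed of normal displacement $V_\Sigma:\M\to\R$ is defined by
\begin{equation}\label{V}
\operatorname{dist}\big(x+sV_\Sigma(t,x)\,n_\Sigma(t,x),\,\Sigma(t+s)\big)=o(s)\quad\text{as }s\to0+.
\end{equation}
\end{defi}

As in \cite{Bo19}, condition \eqref{mass} presupposes that this finite speed exists, and we regard that as part of the definition; compare \cite[Section~2]{BK}.

\begin{lem}\label{L}
For such a family, every $(t_0,x_0)\in\M$ has arbitrarily small open neighborhoods $U$ with $\mathcal C^1$-maps $\phi:U\to\R$ and $p:U\to\M$ such that
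\begin{enumerate}
\item[(a)] $\M\cap U=\{\phi=0\}$, $p$ is the identity on this set, and the sets $\{\phi>0\}$ and $\{\phi<0\}$ are connected;
\item[(b)] $\nabla\phi\neq0$ on $U$, and $(\partial_t\phi,\nabla\phi)=|\nabla\phi|\,(-V_\Sigma,n_\Sigma)$ on $\M\cap U$;
\item[(c)] $\nabla\phi$ is locally Lipschitz, and $\partial_t\phi$ is locally Lipschitz in $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent space of $\M$ at $(t,x)$ contains $\{0\}\times T_x\Sigma(t)$ and, by \eqref{V}, the vector $(1,V_\Sigma n_\Sigma)$. These span it, so $(-V_\Sigma,n_\Sigma)$ is normal to $\M$. Choose orthonormal coordinates $x=(x',x_n)$ with $n_\Sigma(t_0,x_0)=e_n$. By the implicit function theorem, $\M$ is near $(t_0,x_0)$ a $\mathcal C^1$-graph $x_n=h(t,x')$ over a ball $D$ centered at $(t_0,x_0')$. Put
\[
\phi(t,x)=x_n-h(t,x'),\qquad p(t,x)=(t,x',h(t,x')),
\]
and $U=\{(t,x):(t,x')\in D,\ |\phi(t,x)|<\varepsilon\}$. If $D$ and $\varepsilon$ are small, then (a) holds and $n_\Sigma\cdot e_n>0$ on $\M\cap U$. The vector $(\partial_t\phi,\nabla\phi)$ is normal to $\M$, does not depend on $x_n$, and has last component $1$. Hence
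\[
(\partial_t\phi,\nabla\phi)=\frac{(-V_\Sigma,n_\Sigma)}{n_\Sigma\cdot e_n}\circ p\quad\text{on }U.
\]
This gives (b) and $\nabla\phi\in\mathcal C^1(U)$. Finally, let $L$ be a Lipschitz constant of $\nabla\phi$ on a product $I\times B\subset U$ of a compact interval and a closed ball. For $s\ne t$ in $I$, the gradient of $(\phi(s,\cdot)-\phi(t,\cdot))/(s-t)$ is bounded by $L$ on $B$. So this quotient is $L$-Lipschitz on $B$, and so is its limit $\partial_t\phi(t,\cdot)$.
\end{proof}

\section{Picard iteration for an implicit ODE}
For a function $f(t,x)$ and a curve $x(\cdot)$, we write $f[x](t)=f(t,x(t))$. From now on a prime, like a dot, denotes the time derivative.

\begin{prop}\label{P}
Let $Q=I\times B$, where $I$ is a compact interval centered at $t_0$ and $B\subset\R^n$ is a closed ball of radius $r$ centered at $x_0$. Let $w:Q\to\R^n$ be continuous and Lipschitz in $x$, and let $a:Q\to\R^n$ and $\psi:Q\to\R$ be Lipschitz. Suppose that $\psi$ is $\ell$-Lipschitz in $x$ and
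\[
q:=\ell\,\max_Q|a|<1 .
\]
Then, on every sufficiently short compact interval $I_0$ with $t_0\in I_0\subset I$, there is exactly one a.c.\ function $x:I_0\to B$ with
\begin{equation}\label{implicit}
\dot x+a[x]\,\psi[x]'=w[x]\quad\text{a.e.},\qquad x(t_0)=x_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $L$ bound $|w|$, $|a|$ and the Lipschitz constants of $w$, $a$ and $\psi$. If $x:I_0\to B$ is a.c., then so is $\psi[x]$, and $|\psi[x]'|\le L+\ell|\dot x|$ a.e. The solutions of \eqref{implicit} are the fixed points of
\[
(Tx)(t)=x_0+\int_{t_0}^t\big(w[x]-a[x]\,\psi[x]'\big)\,ds .
\]
With $M=(L+L^2)/(1-q)$ we have
\begin{equation}\label{speed}
|(Tx)'|\le(1-q)M+q\,|\dot x|\quad\text{a.e.}
\end{equation}
Let $X$ be the set of $M$-Lipschitz curves $x:I_0\to B$ with $x(t_0)=x_0$. It is complete in the supremum norm. By \eqref{speed}, every solution lies in $X$, and $T$ maps $X$ into itself if the length $\delta$ of $I_0$ satisfies $M\delta\le r$.

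For $x,y\in X$, the product rule gives
\begin{equation}\label{parts}
\Big(Tx-Ty+a[x]\big(\psi[x]-\psi[y]\big)\Big)'=R\quad\text{a.e.},
\end{equation}
where
\[
R=w[x]-w[y]+a[x]'\big(\psi[x]-\psi[y]\big)-\big(a[x]-a[y]\big)\psi[y]'.
\]
Since $|a[x]'|$ and $|\psi[y]'|$ are at most $L(1+M)$, we have
\begin{equation}\label{R}
|R|\le K|x-y|\quad\text{a.e.},\qquad K=L+2L^2(1+M).
\end{equation}
The function differentiated in \eqref{parts} vanishes at $t_0$, so integration yields
\[
\|Tx-Ty\|_\infty\le(q+K\delta)\,\|x-y\|_\infty .
\]
If also $K\delta<1-q$, then $T$ is a contraction of $X$ and has exactly one fixed point.
\end{proof}

\section{The pathline ODE and its solutions}\label{S-ODE}
The two-phase velocity $v$ equals $v^\pm$ on $G^\pm$. On $\M$ it takes both values $v^+$ and $v^-$, so it is single-valued there exactly where $v^+=v^-$. Its Filippov regularization is
\[
F(t,x)=\bigcap_{\varepsilon>0}\ \bigcap_{N\text{ null}}\overline{\conv}\;v\big(t,(B_\varepsilon(x)\cap\Omega)\setminus N\big).
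\]
For continuous $v^\pm$, this means $F=\{v^\pm\}$ on $G^\pm$ and $F=\conv\{v^+,v^-\}$ on $\M$. We use the two solution concepts of \cite{Bo19}.

\begin{defi}
Let $x$ be an a.c.\ curve in $\Omega$, defined on a subinterval of $J$ containing $t_0$, with $x(t_0)=x_0$. It is a \emph{solution} of \eqref{IVP} if, for a.e.\ $t$, the field $v$ is single-valued at $(t,x(t))$ and $\dot x(t)=v(t,x(t))$. It is a \emph{Filippov solution} if $\dot x(t)\in F(t,x(t))$ for a.e.\ $t$.
\end{defi}

A solution may cross the interface infinitely often, or stay on it for a set of times of positive measure.

\section{Wellposedness of the pathline ODE}\label{S-main}

\begin{theo}[Bothe]\label{T}
Let a $\mathcal C^{1,2}$-family $\{\Sigma(t)\}_{t\in J}$ of moving hypersurfaces separate the open set $\Omega\subset\R^n$ into phases $\Omega^\pm(t)$. Let $v^\pm:G^\pm\cup\M\to\R^n$ be continuous and locally Lipschitz in $x$. Suppose that \eqref{mass} holds with locally Lipschitz functions $\rho^\pm:G^\pm\cup\M\to(0,\infty)$, and that \eqref{noslip} holds.

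Then, for all $t_0\in J$ and $x_0\in\Omega$, problem \eqref{IVP} has a solution on a neighborhood of $t_0$, and any two solutions agree wherever both are defined. Moreover, the solutions are exactly the Filippov solutions.
\end{theo}

\begin{proof}
Steps 1 and 2 take place near a point $(t_0,x_0)\in\M$.

\medskip\noindent
{\bf Step 1.} \emph{Cancellation of the jump.}

\noindent
Take $U\subset J\times\Omega$, $\phi$ and $p$ from Lemma~\ref{L}. Each of the connected sets $\{\pm\phi>0\}$ lies in one of $G^+$, $G^-$, and both $G^+$ and $G^-$ meet $U$. After changing the signs of $\phi$, $n_\Sigma$ and $V_\Sigma$ if necessary, we therefore have $G^\pm\cap U=\{\pm\phi>0\}$. Define
\[
A=\frac{\rho^+-\rho^-}{\rho^++\rho^-}\circ p,\qquad
a=A\,\frac{\nabla\phi}{|\nabla\phi|^2}\qquad\text{on }U,
\]
and
\[
m^\pm=\partial_t\phi+v^\pm\cdot\nabla\phi,\qquad
w^\pm=v^\pm\pm m^\pm a\qquad\text{on }\{\pm\phi\ge0\}.
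\]
The densities are positive, so $|a|\,|\nabla\phi|=|A|<1$. By continuity and Lemma~\ref{L}(c), we can choose a cylinder $Q=I\times B\subset U$ as in Proposition~\ref{P} so small that
\begin{equation}\label{q}
q:=\max_Q|\nabla\phi|\cdot\max_Q|a|<1,
\end{equation}
$a$ is Lipschitz on $Q$, and $w^\pm$ is continuous and Lipschitz in $x$ on $Q^\pm=Q\cap\{\pm\phi\ge0\}$.

On $\M\cap U$ we have $m^\pm=|\nabla\phi|\,(v^\pm\cdot n_\Sigma-V_\Sigma)$ by Lemma~\ref{L}(b), and $1\pm A=2\rho^\pm/(\rho^++\rho^-)$. Thus \eqref{mass} and \eqref{noslip} become
\begin{equation}\label{jump}
(1+A)\,m^+=(1-A)\,m^-,\qquad v^+-v^-=(m^+-m^-)\frac{\nabla\phi}{|\nabla\phi|^2}.
\end{equation}
Consequently,
\[
w^+-w^-=\big((1+A)\,m^+-(1-A)\,m^-\big)\frac{\nabla\phi}{|\nabla\phi|^2}=0\quad\text{on }\M\cap U.
\]
So $w:=w^\pm$ on $Q^\pm$ defines a continuous function on $Q$. It is Lipschitz in $x$, because a segment in $B$ with endpoints in different phases can be split at a point of $\Sigma(t)$.

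\medskip\noindent
{\bf Step 2.} \emph{Equivalence with the implicit ODE.}

\noindent
Let $x$ be any a.c.\ curve with graph in $Q$, and let $u=\phi[x]$. Almost every $t$ is an interior point of the time interval at which both $x$ and $|u|$ are differentiable. We claim that at each such $t$ the following are equivalent, all fields being evaluated at $(t,x(t))$:
\begin{enumerate}
\item[(i)] $v$ is single-valued and $\dot x=v$;
\item[(ii)] $\dot x\in F$;
\item[(iii)] $\dot x+a\,|u|'=w$.
\end{enumerate}

Suppose that $\pm u(t)>0$, and put $\xi=\dot x-v^\pm$. Both (i) and (ii) say that $\xi=0$. Since $|u|'=\pm(m^\pm+\xi\cdot\nabla\phi)$, statement (iii) says that $\xi\pm(\xi\cdot\nabla\phi)\,a=0$. By \eqref{q}, this too is equivalent to $\xi=0$.

Suppose that $u(t)=0$. Then $|u|$ has a minimum at $t$, so $|u|'(t)=0$, and hence
\[
0=\dot u=\partial_t\phi+\dot x\cdot\nabla\phi .
\]
If (i) or (ii) holds, we insert $\dot x=\theta v^++(1-\theta)v^-$ with $\theta\in[0,1]$ and get $\theta m^++(1-\theta)m^-=0$. If (iii) holds, we insert $\dot x=v^++m^+a$ and get $(1+A)\,m^+=0$. By \eqref{jump}, $m^-$ is a positive multiple of $m^+$, so each of the three statements forces $m^+=m^-=0$. But then $v^+=v^-=w$, and all three say that $\dot x=w$. This proves the claim.

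\medskip\noindent
{\bf Step 3.} \emph{Existence and uniqueness.}

\noindent
Let $(t_0,x_0)\in\M$. By Step~1, Proposition~\ref{P} applies with $\psi=|\phi|$ and $\ell=\max_Q|\nabla\phi|$. By Step~2, a curve with graph in $Q$ solves \eqref{implicit} if and only if it solves \eqref{IVP}. By continuity, the graph of any solution of \eqref{IVP} stays in $Q$ for $t$ near $t_0$. Hence \eqref{IVP} has a solution on a neighborhood of $t_0$, and any two solutions agree near $t_0$. For $(t_0,x_0)\in G^\pm$ the same follows from Proposition~\ref{P} with $a=0$, $\psi=0$ and $w=v^\pm$.

As the initial point was arbitrary, the set of times at which two solutions agree is open in their common interval of definition. It is also closed and contains $t_0$, so it is the whole interval. Finally, being a solution and being a Filippov solution are local properties of a curve. They coincide near $\M$ by Step~2, and away from $\M$ by definition.
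\end{proof}

We close with the remark that the same computation gives Lipschitz dependence on the initial value. Let $x$ and $y$ be pathlines on a common interval with graphs in $Q$, and put $z=x-y+a[x](\psi[x]-\psi[y])$ with $\psi=|\phi|$. Then
\[
(1-q)|x-y|\le|z|\le(1+q)|x-y|.
\]
As in \eqref{speed}--\eqref{R}, both curves are $M$-Lipschitz and $|\dot z|=|R|\le K|x-y|$ a.e. Gronwall's lemma gives, for all $s,t$ in the interval,
\[
|x(t)-y(t)|\le\frac{1+q}{1-q}\;e^{K|t-s|/(1-q)}\,|x(s)-y(s)|.
\]
As $Q$ shrinks to $(t_0,x_0)$, the factor $(1+q)/(1-q)$ tends to the value of $\max\{\rho^+/\rho^-,\rho^-/\rho^+\}$ at that point. This limit is optimal: for $n=1$, $\Sigma(t)=\{0\}$, constant densities and $v^\pm=1/\rho^\pm$, crossing the interface multiplies the distance between two particles by the ratio of the densities.

\end{document}
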